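\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the sharp bound on the integrality gap in the $3$-set cover problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $3$-set cover problem, the $n$ vertices of a hypergraph whose edges have size at most $3$ are to be covered by as few edges as possible. Berger and Holzman recently proved that the optimum is at most $3/2$ times the value of the linear programming relaxation, and that this ratio is attained. Their proof goes through the Gallai-Edmonds decomposition and a detailed study of factor-critical graphs. We give a short, elementary and self-contained proof of a stronger statement: the optimum exceeds the value of the relaxation by at most $n/6$. In this additive form the bound can be proved by induction, using one local reduction and a count of degrees.
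\end{abstract}

\section{Introduction}
Throughout, a \emph{hypergraph} $H=(V,E)$ consists of a non-empty finite set $V$ of \emph{vertices} and a set $E$ of non-empty subsets of $V$, the \emph{edges}, whose union is $V$. Edges of size $2$ and $3$ are called \emph{pairs} and \emph{triples}, and we abbreviate $\{a,b\}$ to $ab$. The largest size of an edge is the \emph{rank} of $H$, and the number of edges containing a vertex is its \emph{degree}. We call $H$ $k$-\emph{uniform} if all its edges have size $k$, and $d$-\emph{regular} if all its vertices have degree $d$.

The \emph{edge covering number} $\rho(H)$ is the least number of edges whose union is $V$. Computing it for hypergraphs of rank $3$ is the $3$-set cover problem. In the linear programming relaxation one looks instead for a \emph{fractional edge cover}, that is, an assignment of weights $f: E \to \mathbb{R}_+$ with $\sum_{e \ni v} f(e) \ge 1$ at each vertex $v$. The least possible value of the size $|f| = \sum_{e \in E} f(e)$ is denoted by $\rho^*(H)$, and $f$ is \emph{optimal} if $|f| = \rho^*(H)$. Summing the constraints over all vertices shows that
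\begin{equation} \label{eq:trivial}
\rho^*(H) \ge \frac{|V|}{3} \quad \textrm{if } H \textrm{ has rank at most } 3.
\end{equation}

We are concerned with the \emph{integrality gap} $\rho(H)/\rho^*(H)$. Lov\'asz~\cite{Lo} bounded it by $1 + \frac{1}{2} + \cdots + \frac{1}{k}$ for hypergraphs of rank $k$. For $k=3$ this is $\frac{11}{6}$, which Fujito and Okumura~\cite{FO} lowered to $\frac{5}{3}$. The sharp constant was found by Berger and Holzman~\cite{BH}.
\begin{theorem}[{\cite{BH}}] \label{thm:BH}
Every hypergraph $H$ of rank $3$ satisfies \[ \frac{\rho(H)}{\rho^*(H)} \le \frac{3}{2}.\]
\end{theorem}
The purpose of this paper is to give a simple proof of Theorem~\ref{thm:BH}. We do so by bounding the difference between $\rho$ and $\rho^*$ rather than their ratio.
\begin{theorem} \label{thm:Add}
Every hypergraph $H$ of rank at most $3$ on $n$ vertices satisfies \[ \rho(H) \le \rho^*(H) + \frac{n}{6}.\]
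\end{theorem}
By (\ref{eq:trivial}) we have $\frac{n}{6} \le \frac{1}{2}\rho^*(H)$, so Theorem~\ref{thm:Add} implies Theorem~\ref{thm:BH}. It gives a smaller bound whenever the inequality in (\ref{eq:trivial}) is strict. Equality holds in (\ref{eq:trivial}) if $H$ is $3$-uniform and $d$-regular, as the constant weight $\frac{1}{d}$ shows, and then both theorems say the following.
\begin{corollary}[{\cite{BH}}] \label{cor:Reg}
For every $d \ge 1$, the $n$ vertices of a $3$-uniform, $d$-regular hypergraph can be covered by at most $\frac{n}{2}$ edges.
\end{corollary}
Two small hypergraphs, both discussed in~\cite{BH}, show that the coefficient $\frac{1}{6}$ cannot be lowered.
\begin{example}[$K^{(3)}_4$]
The four triples on a set of $4$ vertices form a hypergraph with $\rho = 2$ and $\rho^* = \frac{4}{3}$. It attains equality in both theorems.
\end{example}
\begin{example}[$K_3$]
The three pairs on a set of $3$ vertices form a graph with $\rho = 2$ and $\rho^* = \frac{3}{2}$. It attains equality in Theorem~\ref{thm:Add}, and so does any disjoint union of copies of $K_3$ and $K^{(3)}_4$.
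\end{example}
Some cases of these results are older. For graphs, $\rho - \rho^*$ equals the difference between the fractional matching number and the matching number, and the bound $\frac{n}{6}$ on this difference follows from the work of Choi, Kim and O~\cite{CKO}. Chv\'atal and McDiarmid~\cite{CM} and Tuza~\cite{Tu} proved that in a $3$-uniform hypergraph with $p$ vertices and $q$ edges, some set of at most $\frac{p+q}{4}$ vertices meets all the edges. When vertices and edges exchange roles, this yields the case $d=3$ of Corollary~\ref{cor:Reg}, which also follows from a theorem of Seb\H{o}~\cite{Se}. The case $d=4$ corresponds in the same way to a theorem of Henning and Yeo~\cite{HY}.

As far as we know, the only previous proof of Theorem~\ref{thm:BH} is the one in~\cite{BH}. It uses the Gallai-Edmonds decomposition to pass to a statement about factor-critical graphs, builds a sequence of such decompositions inside a minimal counterexample, and concludes with a second induction in which odd cycles are contracted. None of this is needed for Theorem~\ref{thm:Add}. Our argument belongs to the method of iterative rounding (see Jain~\cite{Ja} and the book~\cite{LRS}), from which we take two standard devices. One is the reduction to hypergraphs with no more edges than vertices, which was also used by F\"uredi~\cite{Fu} for fractional matchings. The other is counting by redistributing tokens.

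The new ingredient is the additive statement, which is suited to these devices. It allows $\frac{1}{6}$ for each vertex covered, so a triple of weight at least $\frac{1}{2}$ pays for itself and can be put into the cover. If no such triple exists, a vertex that lies only in triples has degree at least $3$. But with no more edges than vertices, the average degree is at most $3$. Once the pairs have been dealt with, only the $3$-uniform, $3$-regular case is left.

Section~2 gives a short proof of that known case. Theorem~\ref{thm:Add} is proved in Section~3. The proofs do not rely on any of the results cited above.

\section{Preliminaries}
Neither of the two lemmas in this section is new; we prove them to keep the paper self-contained. A \emph{multigraph} may have parallel edges but no loops, and a \emph{matching} in it is a set of pairwise disjoint edges. The first lemma is immediate from Shannon's theorem~\cite{Sh}, by which the edges of a multigraph of maximum degree $3$ can be split into four matchings. Here is a direct argument.
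\begin{lemma} \label{lem:Match}
A multigraph with $q$ edges and maximum degree at most $3$ has a matching of size at least $\frac{q}{4}$.
\end{lemma}
\begin{proof} We use induction on $q$. If two vertices $x,y$ are joined by parallel edges, then at most $4$ edges meet $\{x,y\}$. We delete them, apply the induction hypothesis, and add $xy$ to the matching obtained.

Otherwise, let $M$ be a maximum matching, and let $X$ be the set of vertices that it misses. No edge lies inside $X$. For each $xy \in M$, at most two edges join $\{x,y\}$ to $X$. Indeed, if there were three, then one of $x,y$ would have two neighbors in $X$ and the other at least one, so $xy$ could be replaced in $M$ by two disjoint edges. Thus the degrees add up to at most $2|M|$ on $X$, and to at most $6|M|$ outside $X$. Hence $2q \le 8|M|$.
\end{proof}

The second lemma is the case $d=3$ of Corollary~\ref{cor:Reg}. Its proof, a greedy step followed by a matching, follows Chv\'atal and McDiarmid~\cite{CM}.
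\begin{lemma} \label{lem:Cubic}
If $H$ is a $3$-uniform, $3$-regular hypergraph on $n$ vertices, then $\rho(H) \le \frac{n}{2}$.
\end{lemma}
\begin{proof} Note that $H$ has $n$ edges. Choose a maximal family of pairwise disjoint edges, say $k$ of them, and let $W$ be the set of the $n-3k$ vertices left uncovered. Each of the other $n-k$ edges meets $W$ in at most two vertices, and the sizes of these intersections add up to $3|W|$. So at least \[ 3|W| - (n-k) = 2n-8k \] of the intersections have size $2$. They form a multigraph on $W$ with maximum degree at most $3$, which by Lemma~\ref{lem:Match} has a matching $M$ with $|M| \ge \frac{n}{2} - 2k$. Now take the $k$ disjoint edges, the edges of $H$ corresponding to $M$, and one edge through each vertex of $W$ missed by $M$. This shows that \[ \rho(H) \le k + |M| + (|W| - 2|M|) = n - 2k - |M| \le \frac{n}{2}. \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:Add}}
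Suppose that the theorem fails, and let $H=(V,E)$ be a counterexample with $|V|+|E|$ as small as possible. Put $n = |V|$ and fix an optimal fractional edge cover $f$, so that
\begin{equation} \label{eq:counter}
\rho(H) > |f| + \frac{n}{6}.
\end{equation}
For $U \subseteq V$ we denote the total weight of the edges contained in $U$ by \[ w(U) = \sum \{ f(e): e \in E,\ e \subseteq U\}.\]
In Subsection~3.1 we derive three properties of $H$ from its minimality. In Subsection~3.2 we count degrees and reach a contradiction.

\subsection{Properties of a minimal counterexample}
\begin{claim} \label{cl:Sparse}
No edge of $H$ contains another, and $|E| \le n$.
\end{claim}
\begin{proof} No optimal fractional edge cover vanishes on an edge. Indeed, deleting such an edge would preserve $V$ and $\rho^*$ without decreasing $\rho$, and so would give a smaller counterexample.

If $e \subsetneq e'$ were edges, then moving the weight of $e$ to $e'$ would produce an optimal fractional edge cover vanishing on $e$. If $|E| > n$, then the $n$ linear equations $\sum_{e \ni v} z(e) = 0$, $v \in V$, have a non-zero solution $z: E \to \mathbb{R}$. Changing its sign if necessary, we may assume that $\sum_{e \in E} z(e) \le 0$; in particular, $z$ takes a negative value. Let $\lambda \ge 0$ be the largest number for which $f + \lambda z$ is non-negative. Then $f + \lambda z$ is a fractional edge cover of size at most $|f|$ that vanishes on an edge, which is again impossible.
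\end{proof}

\begin{claim} \label{cl:Local}
If a non-empty set $U \subseteq V$ is the union of $k$ edges, then \[ w(U) + \frac{|U|}{6} < k.\]
\end{claim}
\begin{proof} We show that $V \setminus U$ can be covered by at most $|f| - w(U) + \frac{n-|U|}{6}$ edges of $H$. This is trivial if $U = V$. Otherwise, the non-empty sets $e \setminus U$, $e \in E$, form a smaller hypergraph $H'$ on $V \setminus U$. Passing the weight of each edge $e \nsubseteq U$ to $e \setminus U$, and adding weights when these sets coincide, gives a fractional edge cover in $H'$ of size $|f| - w(U)$. The theorem holds for $H'$, and each edge of $H'$ lies in an edge of $H$, so the assertion follows. Adding the $k$ edges that cover $U$, we obtain \[ \rho(H) \le k + |f| - w(U) + \frac{n-|U|}{6}.\] Comparing this with (\ref{eq:counter}) proves the claim.
\end{proof}

With $k=1$, Claim~\ref{cl:Local} gives $f(e) < 1 - \frac{|e|}{6}$ for every edge $e$. In particular all weights are below $1$, so all degrees are at least $2$. An edge of size $1$ would therefore be contained in another edge, contrary to Claim~\ref{cl:Sparse}. Thus every edge is a pair or a triple, and
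\begin{equation} \label{eq:weights}
f(e) < \frac{2}{3} \ \textrm{ if } e \textrm{ is a pair}, \qquad f(e) < \frac{1}{2} \ \textrm{ if } e \textrm{ is a triple}.
\end{equation}
Two triples have total weight less than $1$. Hence a vertex of degree $2$ lies either in two pairs, or in one pair and one triple. In the latter case we call it \emph{mixed}.

\begin{claim} \label{cl:Mixed}
If $a$ is a mixed vertex and $ab$ is the pair containing it, then $b$ has degree at least $4$.
\end{claim}
\begin{proof} Let $t$ be the triple containing $a$. By Claim~\ref{cl:Sparse} we have $b \notin t$, so the set $X = t \cup \{b\}$ has $4$ elements. Call an edge \emph{outgoing} if it contains $b$ and is not contained in $X$. Suppose that $b$ has degree at most $3$. As $ab \subseteq X$, there are at most two outgoing edges.

\vspace{5pt}

\noindent \underline{Case I}. There is at most one outgoing edge.

Let $e$ be this edge, or let $e = ab$ if there is none. The set $U = t \cup e$ contains $X$, and it contains every edge through $a$ or $b$. The only edge through both $a$ and $b$ is $ab$, so the covering constraints at these two vertices give $w(U) \ge 2 - f(ab)$. By (\ref{eq:weights}), \[ w(U) + \frac{|U|}{6} > \frac{4}{3} + \frac{4}{6} = 2.\]

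\vspace{5pt}

\noindent \underline{Case II}. There are two outgoing edges.

By the covering constraint at $b$ and (\ref{eq:weights}), their total weight is at least $1 - f(ab) > \frac{1}{3}$. So one of them, say $e$, has $f(e) > \frac{1}{6}$. The set $U = t \cup e$ has at least $5$ elements, and it contains the three edges $t$, $ab$ and $e$. The covering constraint at $a$ reads $f(t) + f(ab) \ge 1$, and therefore \[ w(U) + \frac{|U|}{6} > \frac{7}{6} + \frac{5}{6} = 2.\]

In both cases $U$ is the union of two edges, contradicting Claim~\ref{cl:Local}.
\end{proof}

\subsection{No counterexample has these properties}
Let each edge distribute $3$ tokens among its vertices, as follows.
\begin{itemize}
\item A triple gives $1$ to each of its vertices.
\item A pair containing a mixed vertex gives $2$ to that vertex and $1$ to the other one (which is not mixed, by Claim~\ref{cl:Mixed}).
\item Any other pair gives $\frac{3}{2}$ to each of its vertices.
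\end{itemize}
Every vertex receives at least $3$ tokens. Indeed, a vertex of degree $d \ge 3$ receives at least $d$, and a mixed vertex receives $2+1$. Any remaining vertex has degree $2$ and lies in two pairs. By Claim~\ref{cl:Mixed} neither of these pairs contains a mixed vertex, so it receives $\frac{3}{2} + \frac{3}{2}$.

By Claim~\ref{cl:Sparse} there are only $3|E| \le 3n$ tokens, so every vertex receives exactly $3$. Hence no vertex has degree $4$ or more, and by Claim~\ref{cl:Mixed} no vertex is mixed. A vertex lying in $x$ triples and $y$ pairs thus satisfies $x + \frac{3}{2}y = 3$. This means that it lies either in three triples and no pair, or in two pairs and no triple.

Suppose that $H$ has a pair. Then the pairs form disjoint cycles, and no triple meets these cycles. Let $U$ be the vertex set of one of them, with $|U| = \ell \ge 3$. Summing the covering constraints over $U$ gives $w(U) \ge \frac{\ell}{2}$, and so \[ w(U) + \frac{|U|}{6} \ge \frac{\ell}{2} + \frac{1}{2} \ge \Bigl\lceil \frac{\ell}{2} \Bigr\rceil.\] Since $U$ is the union of $\lceil \frac{\ell}{2} \rceil$ pairs, this contradicts Claim~\ref{cl:Local}.

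Therefore $H$ is $3$-uniform and $3$-regular. Lemma~\ref{lem:Cubic} and (\ref{eq:trivial}) now give \[ \rho(H) \le \frac{n}{2} = \frac{n}{3} + \frac{n}{6} \le |f| + \frac{n}{6},\] contradicting (\ref{eq:counter}). Theorem~\ref{thm:Add} is proved, and with it Theorem~\ref{thm:BH}. \qed

\end{document}
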